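\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ux}{\underline\xi}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Gaussian Moments of the Singular Series\\ in Number Fields}
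\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum the centered Hardy--Littlewood singular series of a number field $K$ over $k$-tuples of integers in a region of volume about $h$. For every $K$ and $k$ we show that the sum is a Gaussian moment, with error $O(h^{(k-1)/2+\eps})$ when the cutoff is smooth. Under a uniform prime tuples conjecture, it follows that the count of prime elements in a small random ball is asymptotically normal. We also prove an unconditional central limit theorem for power-free integers of $K$. The main result extends those of Montgomery and Soundararajan, who treated $K=\Q$, and of Kuperberg, Rodgers and Roditty-Gershon, who treated $k=2$.
\end{abstract}

\section{Introduction}

How closely do the primes in a short random interval resemble independent trials? The Hardy--Littlewood conjecture turns this into a question about averages of the singular series. Gallagher \cite{Ga} showed that the average is $1$, which leads to a Poisson law in intervals of logarithmic length. In longer intervals the mean must be subtracted, and the answer depends on terms of much lower order.

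Throughout, $K$ is a number field of degree $d$ with ring of integers $\OO$, and $\rho$ is the residue of $\zeta_K$ at $1$. On $V=K\otimes\R$ we fix a Euclidean norm, and the Lebesgue measure that gives $\OO$ covolume $1$. If a finite set $\cD\subset\OO$ meets $\nu_\fp$ classes modulo the prime ideal $\fp$, its singular series and centered singular series are
\[
\fS(\cD)=\prod_\fp\Big(1-\frac{\nu_\fp}{N\fp}\Big)\Big(1-\frac1{N\fp}\Big)^{-\#\cD},\qquad
\fS_0(\cD)=\sum_{\cD'\subseteq\cD}(-1)^{\#(\cD\setminus\cD')}\fS(\cD').
\]
Given a cutoff $F\colon V\to\R$ and $H\ge2$, put $h=H^d$ and
\[
R_k=\sum_{\substack{a_1,\dots,a_k\in\OO\\ \text{distinct}}}\fS_0(\{a_1,\dots,a_k\})\,F(a_1/H)\cdots F(a_k/H).
\]
Let $\mu_k$ be the $k$-th moment of a standard normal variable.

For $K=\Q$ and $F=1_{(0,1]}$, Montgomery and Soundararajan \cite{MS}, building on Montgomery and Vaughan \cite{MV}, proved that
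\begin{equation}\label{eq:MS}
R_k=\mu_k(-h\log h+Ah)^{k/2}+O(h^{k/2-1/(7k)+\eps})
\end{equation}
with an explicit constant $A$. This is the basis of their conjecture that primes in short intervals are normally distributed. Kuperberg \cite{Ku} considered smooth cutoffs, and Bloom and Kuperberg \cite{BK} proved $R_k\ll h^{(k-1)/2}(\log h)^{O(1)}$ for odd $k$.

Less is known for other fields. The prime tuples conjecture for $\OO$ is due to Gross and Smith \cite{GS}, and the analogue of Gallagher's theorem to Tsai and Zaharescu \cite{TZ}. Kuperberg, Rodgers and Roditty-Gershon \cite{KRR} found the asymptotics of $R_2$ and used it to predict the variance of prime elements in small regions. Lower bounds for related weighted moments appear in \cite{BrK}. We know of no estimate for $R_k$ at the scale $h^{k/2}$ when $k\ge3$ and $K\ne\Q$.

Here we prove the analogue of \eqref{eq:MS} for all $K$ and $k$. We allow three types of cutoff, each with an exponent $\theta$:
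\begin{itemize}
\item[(a)] $d$ is arbitrary, $F\in C_c^\infty(V)$, and $\theta=1/2$;
\item[(b)] $d=1$, $F$ is the indicator of a bounded interval, and $\theta=1/2$;
\item[(c)] $d=2$, $F$ is the indicator of a disc or a solid ellipse, and $\theta=1/4$.
\end{itemize}

\begin{theorem}[Main Theorem, first version]\label{thm:main1}
Let $F$ be of type \textup{(a)}, \textup{(b)} or \textup{(c)}. For every $k\ge1$ and $\eps>0$,
\[
R_k=\mu_kR_2^{k/2}+O(h^{k/2-\theta+\eps}),\qquad R_2=-\rho\, h\log h\int F^2+O(h).
\]
\end{theorem}

For $K=\Q$ and even $k$, this and \cite[(16)]{MS} replace $1/(7k)$ by $1/2$ in \eqref{eq:MS}. For $K=\Q$ and odd $k$, the bound of \cite{BK} is slightly stronger than ours.

The proof has three parts. First (Section~\ref{sec:rel}) we count tuples of small fractions in $K$ that sum to zero. As in \cite{BK}, we sort primes by the set of denominators they divide, and we use the spacing of fractions to sum over denominators. The new point is to reveal the fractions one at a time and to take the geometric mean of the resulting bounds over all orderings. This saves a factor $h^{1/2}$ unless two denominators have a large common factor, and in that case we add the two fractions together. The argument works for both parities of $k$, and it involves neither the class group nor the units.

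Next (Section~\ref{sec:sieve}) we view the singular series as the correlation function of a random sieve, and show that linear statistics of the sieve have Gaussian moments. Finally (Section~\ref{sec:ss}) we remove the tuples with repeated entries and obtain the general form of the result, Theorem~\ref{thm:main2}. These two parts follow the plan of \cite{MS}.

To state the consequence for primes, identify $\OO$ with $\Z^d$ and $V$ with $\R^d$ by an integral basis. Put $\vartheta(a)=\rho\log|Na|$ if $a\OO$ is a nonzero prime ideal, and $\vartheta(a)=0$ otherwise. We use the following uniform version of the conjecture in \cite{GS}.

\begin{conjecture}[$\mathrm{HL}_k$]
There is $\gamma\in(0,1)$ such that
\[
\sum_{y\in\mathcal B}\prod_{a\in\cD}\vartheta(y+a)=\fS(\cD)\,\#\mathcal B+O(X^{d-\gamma}),
\]
uniformly over boxes $\mathcal B\subseteq\OO\cap[0,X)^d$ and sets $\cD$ of at most $k$ integers $a$ with $|a|\le X^\gamma$.
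\end{conjecture}

Let $X\to\infty$ through integers, let $x$ be uniform in $[0,X)^d\subset V$, and put
\[
\Delta_F=\sum_{a\in\OO}\vartheta(a)F\Big(\frac{a-x}H\Big)-h\int F,\qquad \mathcal V=\rho\,h\log(X^d/h).
\]
Call $F$ \emph{admissible} if it is bounded, measurable and compactly supported, and $\widehat F(\xi)\ll(1+|\xi|)^{-d/2-\sigma}$ for some $\sigma>0$. The indicator of a Euclidean ball is admissible in every degree, with $\sigma=1/2$.

\begin{corollary}\label{cor:primes}
Suppose that $h/\log X\to\infty$.
\begin{itemize}
\item[(i)] Assume $\mathrm{HL}_k$. There is $c>0$ such that, for $H\le X^c$,
\[
\E\,\Delta_F^k=\Big(\mu_k\Big(\int F^2\Big)^{k/2}+o(1)\Big)\mathcal V^{k/2}
\]
if $F$ is of type \textup{(a)}, \textup{(b)} or \textup{(c)}. For $k=2$ this holds for every admissible $F$.
\item[(ii)] Assume $\mathrm{HL}_k$ for all $k$, and let $H=X^{o(1)}$. For every admissible $F$, the law of $\Delta_F/\sqrt{\mathcal V}$ tends to the normal law with mean $0$ and variance $\int F^2$.
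\end{itemize}
\end{corollary}

For power-free integers no hypothesis is needed. Call $a\in\OO$ \emph{$r$-free} if it lies in no $\fp^r$. Over $\Q$, Hall \cite{Ha} bounded the moments of the number of squarefree integers in a short interval, and Gorodetsky, Mangerel and Rodgers \cite{GMR} proved that they are Gaussian. In number fields the correlation functions were found by Cellarosi and Vinogradov \cite{CV}, and the variance was studied by Avdeeva \cite{Av}.

\begin{theorem}\label{thm:free}
Let $r\ge2$ and $F\in C_c^\infty(V)$ with $\int F\neq0$. There is a function $v(H)\asymp h^{1/r}$ such that, if $H\to\infty$ and $H=X^{o(1)}$, then
\[
\frac1{\sqrt{v(H)}}\bigg(\sum_{a\ r\text{-free}}F\Big(\frac{a-x}H\Big)-\frac h{\zeta_K(r)}\int F\bigg)
\]
converges in law to a standard normal variable.
\end{theorem}

For odd $k$, Theorem~\ref{thm:main1} is only an upper bound, and it does not cover sharp cutoffs in degree $d\ge3$. As in \cite{MS}, Corollary~\ref{cor:primes} gives only finitely many moments when $H$ is a fixed power of $X$.

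We spell out the case of $\Z[i]$ in Section~\ref{sec:ex} and collect standard facts in Section~\ref{sec:back}. The Main Theorem occupies Sections~\ref{sec:rel}--\ref{sec:ss}. Corollary~\ref{cor:primes} and Theorem~\ref{thm:free} are proved in Sections~\ref{sec:primes} and~\ref{sec:free}.

\section{An Example: Gaussian Primes in a Disc}\label{sec:ex}

Take $\OO=\Z[i]$ and let $F$ be the indicator of the unit disc. Then $\rho=\pi/4$ and $\int F^2=\pi$, so
\[
R_2=-\frac{\pi^2}2H^2\log H+O(H^2),\qquad R_3\ll H^{5/2+\eps},\qquad R_4=3R_2^2+O(H^{7/2+\eps}).
\]
The sum $R_4$ has about $H^8$ terms, so it exhibits roughly square-root cancellation. In the setting of Corollary~\ref{cor:primes}, the sum of $\log N\varpi$ over the Gaussian primes $\varpi$ in a random disc of radius $H$ has mean $\sim4H^2$ and variance $\sim8H^2\log(X/H)$.

The main terms will come from frequencies $\xi_1,\dots,\xi_k\in\Q(i)$, of size about $1/H$, that cancel in pairs. Other vanishing sums exist. For instance, if $a+b+c=0$, then
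\[
\frac1{bc}+\frac1{ca}+\frac1{ab}=0.
\]
Taking $|a|,|b|,|c|\asymp\sqrt H$ gives about $h$ such triples. This accounts for the size $h^{(k-1)/2}$ of our error term for smooth cutoffs when $k=3$.

\section{Background}\label{sec:back}

Implied constants may depend on $K$, $k$, $\eps$ and the other fixed parameters. The value of $\eps$ may change from line to line, and $H$ is assumed large. We write $\mu$, $\varphi$ and $\omega$ for the M\"obius function, Euler's function and the number of distinct prime factors of an ideal.

\subsection{Fractions in Number Fields}

Put $\langle x,\xi\rangle=\operatorname{Tr}(x\xi)$ and $e(t)=e^{2\pi it}$. The lattice $\OO^*$ dual to $\OO$ is the inverse different. For $\xi\in V/\OO^*$ let $\|\xi\|$ be the least length of a representative. The character group of $\OO/\fa$ is $\Gamma_\fa=\fa^{-1}\OO^*/\OO^*$, and $\Gamma_{\fa\fm}=\Gamma_\fa\oplus\Gamma_\fm$ for coprime $\fa,\fm$. The \emph{denominator} $\fq(\xi)$ of $\xi\in K/\OO^*$ is its annihilator in $\OO$, and $q(\xi)=N\fq(\xi)$. We call $\xi$ \emph{$\delta$-small} if $\|\xi\|^d\le\delta$.

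\begin{lemma}\label{lem:space}
A nonzero $\xi\in\fa^{-1}\OO^*$ has $|\xi|^d\gg1/N\fa$. If $\mathcal A\subset K/\OO^*$ and $q(\xi-\xi')\le Y$ for all $\xi,\xi'\in\mathcal A$, then any translate of $\mathcal A$ has $O(1+\delta Y)$ elements that are $\delta$-small.
\end{lemma}

\begin{proof}
We have $|\xi|^d\gg|N\xi|\ge N(\fa^{-1}\OO^*)$. Hence the points of $\mathcal A$ are at distance $\gg Y^{-1/d}$ from one another, and the second claim follows by comparing volumes.
\end{proof}

\subsection{Regular Weights}

Put $\widehat F(\xi)=\int F(x)e(\langle x,\xi\rangle)\,dx$ for functions on $V$, and $\widehat f(\xi)=\sum_af(a)e(\langle a,\xi\rangle)$ for functions on $\OO$. Let $\sigma>0$. A weight $f\colon\OO\to\R$, depending on $H$, is \emph{$\sigma$-regular} if $f\ll1$, $f$ is supported on $|a|\ll H$, and
\begin{equation}\label{eq:reg}
\widehat f(\xi)\ll h(1+H\|\xi\|)^{-d/2-\sigma}.
\end{equation}
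For $u\in[0,1)^d$ put $f_u(a)=F((a-u)/H)$. Poisson summation gives
\begin{equation}\label{eq:poisson}
\widehat f_u(\xi)=h\sum_{\lambda\in\OO^*}\widehat F(H(\xi+\lambda))\,e(\langle u,\xi+\lambda\rangle).
\end{equation}
This holds pointwise for smooth $F$, and in $L^2(du)$ for admissible $F$.

\begin{lemma}\label{lem:reg}
Fix $j\ge1$. For $F$ of type \textup{(a)}, \textup{(b)}, \textup{(c)}, the weight $f_u^j$ is $\sigma$-regular with $\sigma=d/3$, $1/2$, $1/3$ respectively, and $\sum_af_u(a)^j=h\int F^j+O(h^{1/3})$. Both statements are uniform in $u$.
\end{lemma}

\begin{proof}
Since $F^j$ has the same type as $F$, we may take $j=1$. Type (a) follows from \eqref{eq:poisson}, and type (b) from summing a geometric series.

For type (c) we have $\widehat F(\xi)\ll(1+|\xi|)^{-3/2}$. Convolve $F((\cdot-u)/H)$ with a smooth nonnegative bump of mass $1$ and radius $\eta=H^{-1/3}$. Apply Poisson summation, with $|\xi|=\|\xi\|$. The term $\lambda=0$ is $O(h(1+H\|\xi\|)^{-3/2})$, and the others contribute
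\[
\ll H^{1/2}\sum_{\lambda\ne0}|\lambda|^{-3/2}(1+\eta|\lambda|)^{-2}\ll H^{2/3}.
\]
The original weight and its smoothing both lie between the smoothings of two concentric ellipses whose areas differ by $O(H\eta)$. The same computation for those ellipses, at $\xi=0$, shows that smoothing changes the weight by $O(H^{2/3})$ in $\ell^1(\OO)$. Finally, $H^{2/3}\ll h(1+H\|\xi\|)^{-4/3}$.
\end{proof}

\section{Linear Relations Between Small Fractions}\label{sec:rel}

Fix $k\ge2$. Let $P$ be the product of the prime ideals of norm at most $z=h^{k+1}$, and let $\Gamma=\Gamma_P=\bigoplus_{\fp\mid P}\Gamma_\fp$.

A \emph{relation} of length $m$ is a tuple $\ux=(\xi_1,\dots,\xi_m)$ of nonzero elements of $\Gamma$ with sum $0$. It is \emph{unpaired} if $\xi_i+\xi_j\ne0$ for all $i\ne j$, which forces $m\ge3$. Write $\fq_i=\fq(\xi_i)$ and $q_i=N\fq_i$. For fixed $B\ge1$, give $\ux$ the mass
\[
w_B(\ux)=\frac{B^{\omega(\fq_1\cdots\fq_m)}}{q_1\cdots q_m}.
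\]

\begin{prop}\label{prop:count}
Let $1/h\le\delta_i\ll1$ for $1\le i\le m$, and consider the relations in which each $\xi_i$ is $\delta_i$-small.
\begin{itemize}
\item[(i)] Their total mass is $\ll h^\eps\prod_i\delta_i^{1/2}$.
\item[(ii)] The unpaired ones have total mass $\ll h^{-1/2+\eps}\prod_i\delta_i^{1/2}(h\delta_i)^{1/3}$.
\end{itemize}
\end{prop}

We begin with the cost of revealing a single fraction.

\begin{lemma}\label{lem:step}
Let $\fm\mid P$, $Y>0$, $\delta\ge1/h$ and $\xi_0\in\Gamma$. Then
\[
\sum_{\tau,\upsilon}\frac{B^{\omega(\fq(\tau))}}{q(\tau)^2N\fm}\ll h^\eps\Big(\delta+\frac1Y\Big).
\]
Here the sum is over $\tau\in\Gamma_{P/\fm}$ and $\upsilon\in\Gamma_\fm$ such that $q(\tau)^2N\fm\ge Y$ and $\tau+\upsilon+\xi_0$ is $\delta$-small.
\end{lemma}

\begin{proof}
The points $\tau+\upsilon$ are distinct. Consider a nonempty dyadic range $Q\le q(\tau)<2Q$ with $Q\le h$. Differences of the points have denominators of norm at most $4Q^2N\fm$, so Lemma~\ref{lem:space} leaves $O(1+\delta Q^2N\fm)$ terms. Each is $O(h^\eps/(Q^2N\fm))$ by the divisor bound. Since $4Q^2N\fm\ge Y$, these $O(\log h)$ ranges contribute $O(h^\eps(\delta+1/Y))$.

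For a fixed denominator $\fq(\tau)=\fn$ with $N\fn>h$, Lemma~\ref{lem:space} leaves $O(\delta N\fn N\fm)$ terms. These contribute $\ll\delta\sum_{\fn\mid P}B^{\omega(\fn)}/N\fn\ll\delta(\log z)^{O(1)}$ in total.
\end{proof}

For a prime $\fp$ dividing $\fq_1\cdots\fq_m$, put $I_\fp=\{i\colon\fp\mid\fq_i\}$. The $\fp$-components of the $\xi_i$ sum to zero, so $\#I_\fp\ge2$. Fix an index $i$. For a set $A$ of indices other than $i$, let $\bar A$ be its complement among those indices, and define
\[
Q_i(A)=\prod_{\fp\mid\fq_i}(N\fp)^{n_\fp},\qquad
n_\fp=\begin{cases}2&\text{if }I_\fp\setminus\{i\}\subseteq A,\\0&\text{if }I_\fp\setminus\{i\}\subseteq\bar A,\\1&\text{otherwise.}\end{cases}
\]
For $j\ne i$, let $\fg_{ij}$ be the product of the primes with $I_\fp=\{i,j\}$, and $\fm_{ij}$ the product of those with $I_\fp\supsetneq\{i,j\}$. Put $Y_{ij}=(N\fg_{ij})^2N\fm_{ij}$. Then
\begin{equation}\label{eq:Q}
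Q_i(\emptyset)=1,\qquad Q_i(A)Q_i(\bar A)=q_i^2,\qquad Q_i(A\cup\{j\})\le Y_{ij}Q_i(A).
\end{equation}
For the last inequality, note that adding $j$ to $A$ changes $n_\fp$ only if $j\in I_\fp$, and raises it by $2$ only if $I_\fp=\{i,j\}$. Given an ordering $\prec$ of the indices, let $A_i^\prec=\{j\colon i\prec j\}$.

\begin{lemma}\label{lem:order}
Fix an ordering $\prec$ and numbers $Y_i>0$. The relations in Proposition~\ref{prop:count} with $Q_i(A_i^\prec)\ge Y_i$ for all $i$ have total mass $\ll h^\eps\prod_i(\delta_i+1/Y_i)$.
\end{lemma}

\begin{proof}
Write $\fq_i=\fn_i\fm_i\fl_i$, placing $\fp$ in $\fn_i$ if $i$ is the first element of $I_\fp$, in $\fl_i$ if it is the last, and in $\fm_i$ otherwise. Then $Q_i(A_i^\prec)=(N\fn_i)^2N\fm_i$. Since $\prod\fl_i=\prod\fn_i$,
\[
w_B(\ux)=\prod_i\frac{B^{\omega(\fn_i)}}{(N\fn_i)^2N\fm_i}.
\]
Go through the indices in order. At step $i$, reveal $\xi_i$ and the sets $I_\fp$ for $\fp\mid\fn_i$. The earlier steps determine $\fm_i$ and $\fl_i$. They also determine the $\fl_i$-component $\xi_0$ of $\xi_i$, because the entries sum to zero. So step $i$ consists of choosing $\xi_i=\tau+\upsilon+\xi_0$, with $\fq(\tau)=\fn_i$ and $\upsilon\in\Gamma_{\fm_i}$, and then one of at most $2^{m\omega(\fn_i)}$ families of sets. By Lemma~\ref{lem:step} with $2^mB$ in place of $B$, the $i$-th factor sums over these choices to $O(h^\eps(\delta_i+1/Y_i))$, uniformly in the earlier choices. Now sum over the steps, starting from the last.
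\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Put $U_i(A)=\delta_i+1/Q_i(A)$, so that $1/h\le U_i(A)\ll1$. Split the relations into $(\log h)^{O(1)}$ classes, on each of which every $U_i(A)$ varies by a factor at most $2$. Evaluate the $U_i$ at any one member of a class $\mathcal C$. Lemma~\ref{lem:order}, with $1/Y_i=2U_i(A_i^\prec)$, gives
\begin{equation}\label{eq:class}
w_B(\mathcal C)\ll h^\eps\prod_iU_i(A_i^\prec)\qquad\text{for every ordering }\prec.
\end{equation}
By Lemma~\ref{lem:space} we have $q_i\gg1/\delta_i$. Thus $U_i(A)\ll\delta_i$ whenever $Q_i(A)\ge q_i$, and \eqref{eq:Q} gives
\begin{equation}\label{eq:UU}
U_i(A)U_i(\bar A)\ll\delta_i.
\end{equation}
Reversing an ordering replaces each $A_i^\prec$ by its complement. So (i) follows from the geometric mean of \eqref{eq:class} over one ordering and its reverse. For (ii) we distinguish two kinds of unpaired relations.

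\emph{Relations with $Y_{ij}\le h$ for all $i\neq j$.} Take a class that contains such a relation, and evaluate the $U_i$ at it. Fix $i$ and an ordering of the other indices. As $i$ is inserted in the $m$ possible positions, $A_i^\prec$ runs through a chain $\emptyset=A_0\subset\dots\subset A_{m-1}$ that grows by one index at a time. Along it $Q_i$ goes from $1$ to $q_i^2$. Choose $t$ with $Q_i(A_t)\le q_i<Q_i(A_{t+1})$. Then $U_i(\bar A_t)$ and $U_i(A_{t+1})$ are both $O(\delta_i)$. Also, by \eqref{eq:Q},
\[
Q_i(A_t)Q_i(\bar A_{t+1})=q_i^2\,\frac{Q_i(A_t)}{Q_i(A_{t+1})}\ge\frac{q_i^2}h\gg\frac1{h\delta_i^2}.
\]
Hence $U_i(A_t)U_i(\bar A_{t+1})\ll\delta_i+h\delta_i^2\ll h\delta_i^2$. Using \eqref{eq:UU} at the other $m-2$ positions, we get
\[
\prod_{s=0}^{m-1}U_i(A_s)U_i(\bar A_s)\ll\delta_i^m\cdot h\delta_i^2 .
\]
Multiply this over the $(m-1)!$ orderings of the other indices. The left side becomes $\prod_\prec U_i(A_i^\prec)^2$. So the geometric mean of $U_i(A_i^\prec)$ over all $m!$ orderings is
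\[
\ll\delta_i^{1/2}h^{-1/(2m)}(h\delta_i)^{1/m}.
\]
As $m\ge3$, the geometric mean of \eqref{eq:class} over all orderings gives the bound in (ii).

\emph{Relations with $Y_{ij}>h$ for some $i\ne j$.} Fix the pair, labeled so that $\delta_j\le\delta_i$. Replace $\xi_i$ and $\xi_j$ by their sum, which is nonzero and $2^d\delta_i$-small. This gives a relation $\ux'$ of length $m-1$. The primes in its denominators are those of $\ux$ that do not divide $\fg_{ij}$. Comparing prime by prime, we find $q_iq_j\ge Y_{ij}\,q(\xi_i+\xi_j)$. Therefore
\[
w_B(\ux)\le w_B(\ux')\,\frac{B^{\omega(\fg_{ij})}}{(N\fg_{ij})^2N\fm_{ij}}.
\]
Fix $\ux'$, and for each of its primes fix whether it divides $\fq_i$ and whether it divides $\fq_j$. We account for these choices by replacing $w_B(\ux')$ with $w_{4B}(\ux')$. They determine $\fm_{ij}$. They also determine the component $\xi_0$ of $\xi_j$ at the primes that divide $\fq_j$ but not $\fq_i$, since there $\xi_j$ agrees with $\xi_i+\xi_j$.

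It remains to choose $\xi_j=\tau+\upsilon+\xi_0$ with $\fq(\tau)=\fg_{ij}$ and $\upsilon\in\Gamma_{\fm_{ij}}$. We apply Lemma~\ref{lem:step} with $Y=h$ to this choice, and part (i) to $\ux'$. The total mass is
\[
\ll h^\eps\delta_j\prod_{l\ne j}\delta_l^{1/2}=h^{-1/2+\eps}(h\delta_j)^{1/2}\prod_l\delta_l^{1/2}.
\]
This suffices, because $(h\delta_j)^{1/2}\le(h\delta_i)^{1/4}(h\delta_j)^{1/4}$.
\end{proof}

A \emph{pairing} is a partition of the indices into pairs. Let $p(\ux)$ be the number of pairings in which the two entries of each pair are opposite.

\begin{lemma}\label{lem:pair}
If $p(\ux)\ne1$, then up to order $\ux$ consists of some opposite pairs together with either an unpaired relation or a quadruple $(\xi,-\xi,\xi,-\xi)$.
\end{lemma}

\begin{proof}
If $p(\ux)=0$, delete opposite pairs for as long as possible. If $p(\ux)\ge2$, some index has different partners $j,j'$ in two of the pairings. Then $\xi_j=\xi_{j'}$, and the pairs of the first pairing that contain $j$ and $j'$ form the quadruple.
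\end{proof}

\section{Moments of the Random Sieve}\label{sec:sieve}

Let $y$ be uniform in $\OO/P$, and put $L=NP/\varphi(P)\ll h^\eps$. For $a\in\OO$ let $W_a=L-1$ if $y+a$ is coprime to $P$, and $W_a=-1$ otherwise. Multiplying the Fourier expansions modulo each $\fp\mid P$ gives
\[
W_a=\sum_{0\ne\xi\in\Gamma}c(\xi)\,e(\langle y+a,\xi\rangle),\qquad c(\xi)=\frac{\mu(\fq(\xi))}{\varphi(\fq(\xi))},\qquad |c(\xi)|\le\frac L{q(\xi)}.
\]
Put $S(f)=\sum_af(a)W_a$. From now on $\theta=\min\big(\frac12,\frac{3\sigma}{2d}\big)$, which by Lemma~\ref{lem:reg} agrees with the values in the Introduction.

\begin{prop}\label{prop:wick}
If $f_1,\dots,f_m$ are $\sigma$-regular, then $\E\prod_iS(f_i)\ll h^{m/2+\eps}$, and
\[
\E\prod_{i=1}^mS(f_i)=\sum_{\text{pairings}}\ \prod_{\{i,j\}}\E\,S(f_i)S(f_j)+O(h^{m/2-\theta+\eps}).
\]
\end{prop}

\begin{proof}
By orthogonality, the left side is the sum of $\prod_ic(\xi_i)\widehat f_i(\xi_i)$ over all relations. The sum over pairings is the same expression with each relation counted $p(\ux)$ times. We have $c(\xi)\widehat f_i(\xi)\ll L\,M(\xi)$, where
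\[
M(\xi)=\frac h{q(\xi)}\,(1+h\|\xi\|^d)^{-1/2-\sigma/d}.
\]
Split each variable into $O(\log h)$ ranges, on each of which $\xi_i$ is $\delta_i$-small and $1+h\|\xi_i\|^d\asymp h\delta_i\ge1$. Proposition~\ref{prop:count}(i) shows that $\sum\prod_iM(\xi_i)\ll h^{m/2+\eps}$ over all relations. This proves the first claim, and for $m=2$ it gives $\sum_{\xi\ne0}M(\xi)^2\ll h^{1+\eps}$.

For unpaired relations, multiply the bounds (i) and (ii) raised to the powers $1-2\theta$ and $2\theta$. Each choice of ranges then contributes
\[
\ll h^{m/2-\theta+\eps}\prod_i(h\delta_i)^{2\theta/3-\sigma/d}\le h^{m/2-\theta+\eps}.
\]
Finally, $\|\xi\|^d\gg1/q(\xi)$ for $\xi\neq0$, so $M(\xi)\ll h^{\max(0,1/2-\sigma/d)}$. Hence $\sum_{\xi\ne0}M(\xi)^4\ll h^{2-\theta+\eps}$. By Lemma~\ref{lem:pair}, these bounds show that the relations with $p(\ux)\ne1$ contribute $O(h^{m/2-\theta+\eps})$.
\end{proof}

\section{Sums of Singular Series}\label{sec:ss}

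For weights $f_1,\dots,f_k$ put
\[
R(f_1,\dots,f_k)=\sum_{a_1,\dots,a_k\text{ distinct}}\fS_0(\{a_1,\dots,a_k\})\,f_1(a_1)\cdots f_k(a_k).
\]

\begin{theorem}[Main Theorem, second version]\label{thm:main2}
Suppose that $f_J=\prod_{i\in J}f_i$ is $\sigma$-regular for every nonempty $J\subseteq\{1,\dots,k\}$. Then $R(f_1,\dots,f_k)\ll h^{k/2+\eps}$, and
\[
R(f_1,\dots,f_k)=\sum_{\text{pairings}}\ \prod_{\{i,j\}}R(f_i,f_j)+O(h^{k/2-\theta+\eps}).
\]
\end{theorem}

\begin{proof}
For $k=1$ the sum vanishes, so let $k\ge2$. Let $\cD$ consist of at most $k$ integers of size $O(H)$. By the Chinese Remainder Theorem, $\E\prod_{a\in\cD}(W_a+1)$ is the part of the product $\fS(\cD)$ over $\fp\mid P$, and it is at most $L^k$. Differences of elements of $\cD$ have norm $O(h)$. So $\nu_\fp=\#\cD$ for $N\fp>z$, and the rest of the product is $1+O(1/z)$. Thus $\fS_0(\cD)=\E\prod_{a\in\cD}W_a+O(L^k/z)$. M\"obius inversion over the partitions $\pi$ of $\{1,\dots,k\}$ now gives
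\begin{equation}\label{eq:part}
R(f_1,\dots,f_k)=\sum_\pi\E\prod_{J\in\pi}\Big((-1)^{\#J-1}(\#J-1)!\sum_af_J(a)W_a^{\#J}\Big)+O(1).
\end{equation}
Since $W_a$ takes two values, $W_a^j=\alpha_j+\beta_jW_a$ with $\alpha_j,\beta_j\ll L^j$. Here $\alpha_1=0$, $\beta_1=1$ and $\alpha_2=L-1$. So the inner sum in \eqref{eq:part} is a constant part $\alpha_{\#J}\sum_af_J(a)$ plus a random part $\beta_{\#J}S(f_J)$.

Expand the product. By Proposition~\ref{prop:wick}, a term with $s$ constant parts and $m$ random parts is $O(h^{s+m/2+\eps})$. Constant parts come from blocks of size at least $2$, so $2s+m\le k$. The terms with $2s+m<k$ go into the error. In the remaining terms the constant parts come from pairs and the random parts from singletons. Applying Proposition~\ref{prop:wick} to the singletons, we obtain
\[
R(f_1,\dots,f_k)=\sum_{\text{pairings}}\ \prod_{\{i,j\}}\Big(\E\,S(f_i)S(f_j)-(L-1)\sum_af_i(a)f_j(a)\Big)+O(h^{k/2-\theta+\eps}).
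\]
Each bracket is $O(h^{1+\eps})$. It equals $R(f_i,f_j)+O(1)$, by \eqref{eq:part} for two weights and the identity $\E\,S(f_if_j)=0$.
\end{proof}

The leading term in the next statement is due to \cite{KRR}. We include a proof because we need the error term and some uniformity.

\begin{prop}\label{prop:two}
If $f$ is $\sigma$-regular, then $R(f,f)=-\rho\log h\sum_af(a)^2+O(h)$. If $F$ is admissible, the mean of $R(f_u,f_u)$ over $u\in[0,1)^d$ is $-\rho\,h\log h\int F^2+O(h)$.
\end{prop}

\begin{proof}
Let
\[
g(\fa)=\frac{\mu^2(\fa)}{\varphi(\fa)^2}\prod_{\fp\nmid\fa}\Big(1-\frac1{(N\fp-1)^2}\Big)\ge0.
\]
Comparing Euler factors gives $\sum_\fa g(\fa)=1$, and $\fS(\{a,b\})=\sum_{\fa\ni a-b}g(\fa)N\fa$ for $a\ne b$. It also gives $\sum_\fa g(\fa)(N\fa)^{1-s}=\zeta_K(1+s)G(s)$, where the Dirichlet series $G$ converges absolutely for $\Re s>-1/2$ and $G(0)=1$. By convolution,
\begin{equation}\label{eq:g}
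\sum_{N\fa\le t}g(\fa)N\fa=\rho\log t+O(1)\qquad(t\ge1).
\end{equation}
In particular, each dyadic range contributes $O(1)$ to this sum.

Put $A=\sum_af(a)^2$. Then $R(f,f)=A+\sum_\fa g(\fa)D(\fa)$, where
\[
D(\fa)=N\fa\sum_{\substack{a\ne b\\a-b\in\fa}}f(a)f(b)-\widehat f(0)^2=\sum_{0\ne\xi\in\Gamma_\fa}|\widehat f(\xi)|^2-A\,N\fa.
\]
If $N\fa>Ch$ with $C$ a large constant, the sum over $a\ne b$ is empty. These ideals therefore contribute $O(h)$. For the other ideals, \eqref{eq:reg} and the spacing in Lemma~\ref{lem:space} give
\begin{equation}\label{eq:energy}
\sum_{0\ne\xi\in\Gamma_\fa}|\widehat f(\xi)|^2\ll h^2\sum_{0\ne\xi\in\fa^{-1}\OO^*}(H|\xi|)^{-d-2\sigma}\ll h\,N\fa\,\Big(\frac{N\fa}h\Big)^{2\sigma/d}.
\end{equation}
This also contributes $O(h)$, and \eqref{eq:g} gives the main term. For admissible $F$, Parseval's identity in \eqref{eq:poisson} shows that \eqref{eq:energy} holds on average over $u$, and the mean of $A$ is $h\int F^2$.
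\end{proof}

Theorem~\ref{thm:main1} follows from Theorem~\ref{thm:main2}, Proposition~\ref{prop:two} and Lemma~\ref{lem:reg}.

\section{Prime Elements in Small Regions}\label{sec:primes}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Write $x=y+u$ with $y\in\OO$ and $u\in[0,1)^d$. These are independent and uniform. With $f=f_u$ we have $\Delta_F=\Delta'+\Delta''$, where
\[
\Delta'=\sum_af(a)(\vartheta(y+a)-1),\qquad\Delta''=\sum_af(a)-h\int F.
\]
For types (a)--(c), Lemma~\ref{lem:reg} gives $\Delta''\ll h^{1/3}$. For admissible $F$, \eqref{eq:poisson} gives $\E(\Delta'')^2\ll h$. We will have $\mathcal V\asymp h\log X$, so it is enough to prove (i) for the moments of $\Delta'$ of order at most $k$.

Put $\beta=\gamma/(2d)$ and $c=\beta/(4dk)$. Divide the range of $y$ into boxes with sides $\asymp X^{1-\beta}$. Call a box \emph{good} if all conjugates of all its points have modulus at least $X^{1-\beta/2}$. The other boxes have total probability $O(X^{-\beta/2})$. Since $\Delta'\ll h\log X$, they contribute $o(1)$ to the moments.

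Condition on $u$ and on a good box. For $|a|\ll H$ we have $\rho\log|N(y+a)|=\ell+O(X^{-\beta/2})$, where $\ell\asymp\log X$ depends only on the box. Let $Z_a=\ell$ if $y+a$ is prime, and $Z_a=0$ otherwise. Replacing $\vartheta(y+a)$ by $Z_a$ changes the moments by $o(1)$. By $\mathrm{HL}_k$,
\begin{equation}\label{eq:Z}
\E\prod_{a\in\cD}(Z_a-1)=\fS_0(\cD)+O(X^{-\beta/3})\qquad(\#\cD\le k).
\end{equation}

Define formal power series in $t$ by $b_a=(e^{t\ell f(a)}-1)/\ell$ and $v_a=b_a/(1+b_a)$. As $Z_a\in\{0,\ell\}$,
\[
e^{tf(a)(Z_a-1)}=e^{-tf(a)}(1+b_a)\big(1+(Z_a-1)v_a\big).
\]
Both $v_a$ and $\log(1+b_a)-tf(a)$ have the form $\sum_{m\ge1}c_m(tf(a))^m$, with coefficients $c_m\ll_m\ell^{m-1}$ independent of $a$. For the first, $c_1=1$. For the second, $c_1=0$ and $c_2=(\ell-1)/2$. Multiply over $a$ and use \eqref{eq:Z}. Up to an error $O((h\ell)^kX^{-\beta/3})=o(1)$, the conditional mean of $(\Delta')^k/k!$ is the coefficient of $t^k$ in $\Phi\Psi$, where
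\[
\Phi=\prod_ae^{-tf(a)}(1+b_a),\qquad\Psi=\sum_\cD\fS_0(\cD)\prod_{a\in\cD}v_a.
\]

Let $F$ be of type (a), (b) or (c), and substitute $t=s/\sqrt{h\ell}$. In $\log\Phi$ the coefficient of $s^2$ tends to $\frac12\int F^2$. For $m\ge3$ the coefficient of $s^m$ is $O((\ell/h)^{m/2-1})=o(1)$. The series $\Psi$ is $1$ plus the sum of the terms
\[
\frac1{j!}\,c_{m_1}\cdots c_{m_j}\,t^{n}R(f^{m_1},\dots,f^{m_j}),\qquad n=m_1+\dots+m_j,
\]
where the $c_m$ are those of $v_a$. If $n>j$, Theorem~\ref{thm:main2} bounds the coefficient of $s^n$ in this term by
\[
O\big((\ell/h)^{(n-j)/2}\ell^{-j/2}h^{1/4}\big)=O(h^{-1/4}).
\]
If $n=j$, Theorem~\ref{thm:main2} and Proposition~\ref{prop:two} show that the coefficient is
\[
\frac{\mu_j}{j!}\Big(-\frac{\rho\log h}\ell\int F^2\Big)^{j/2}+o(1).
\]
So each coefficient of $\Phi\Psi$ is within $o(1)$ of the same coefficient of $\exp\big(\frac{s^2}2(1-\frac{\rho\log h}\ell)\int F^2\big)$. Uniformly in $u$ and the box, the conditional mean of $(\Delta')^k$ is therefore
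\[
\mu_k\Big(h(\ell-\rho\log h)\int F^2\Big)^{k/2}+o\big((h\log X)^{k/2}\big).
\]
With probability $1-o(1)$ all conjugates of $y$ have modulus at least $X/\log X$, and then $\ell\sim\rho\log X^d$. Averaging over the boxes proves (i) for these $F$.

For $k=2$ and admissible $F$, the coefficient of $t^2$ shows that the conditional mean of $(\Delta')^2$ is $(\ell-1)\sum_af(a)^2+R(f,f)+o(1)$. Averaging over $u$ by Proposition~\ref{prop:two}, and then over the boxes, completes (i).

For smooth $F$, part (ii) follows by the method of moments. Given an admissible $F$, choose $F_1\in C_c^\infty(V)$ close to it in $L^2$. Then $F-F_1$ is admissible, so $\E(\Delta_F-\Delta_{F_1})^2/\mathcal V\to\int(F-F_1)^2$ by (i). This limit is arbitrarily small, which proves (ii).
\end{proof}

\section{Power-Free Integers in Small Regions}\label{sec:free}

The frequencies now lie in the groups $\Gamma_{\fd^r}$ with $\fd$ squarefree and $N\fd\le h^2$. For such a frequency, let $\fd(\xi)$ be the radical of $\fq(\xi)$. Relations and the sets $I_\fp$ are defined as before, and Lemma~\ref{lem:pair} still holds.

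\begin{lemma}\label{lem:free}
For $m\ge3$ there is $\kappa=\kappa(m,r)>0$ with the following property. Let $h^{-1}\le\delta\le h^{-1/2}$ and $D=\delta^{-1/r}$. The sum of $\prod_i(N\fd(\xi_i))^{-r}$ over unpaired relations of length $m$ with $\delta$-small entries is $O(\delta^mD^{m/2-\kappa/2})$.
\end{lemma}

\begin{proof}
Let $\fg_I$ be the product of the primes with $I_\fp=I$, so that $\fd_i=\fd(\xi_i)=\prod_{I\ni i}\fg_I$. It suffices to show that each of the $(\log h)^{O(1)}$ ranges $G_I\le N\fg_I<2G_I$ contributes $Z\ll\delta^mD^{m/2-\kappa}$. Put $G=\prod_IG_I$ and $D_i=\prod_{I\ni i}G_I$. There are $O(G)$ choices of the ideals, and $D_i\gg D$ by Lemma~\ref{lem:space}.

For fixed ideals, the tuples in $\prod_i\Gamma_{\fd_i^r}$ with sum zero form a group of order $\asymp(\prod_iD_i/G)^r$. Reveal a uniform element of this group one entry at a time. Given the earlier entries, $\xi_i$ is uniform on a coset of $\Gamma_{\fu_i^r}$, where $\fu_i$ is the product of the $\fg_I$ such that $i\in I$ and $i$ is not last in $I$. So $\xi_i$ is $\delta$-small with conditional probability $O(\delta+(N\fu_i)^{-r})$. The reverse order gives ideals $\fu_i'$ with $\fd_i\mid\fu_i\fu_i'$. Hence the two bounds at $i$ have product $O(\delta)$, and all entries are $\delta$-small with probability $O(\delta^{m/2})$.

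Alternatively, there are $O(\delta D_i^r)$ choices for each $\xi_i$, and any one entry is determined by the others. The two arguments give
\[
Z\ll\delta^mD^{m/2}\Big(\frac{D^{m/2}}G\Big)^{r-1}\qquad\text{and}\qquad Z\ll\delta^mG\Big(\frac D{\max_iD_i}\Big)^r.
\]
We may therefore assume that $D^{m/2-\kappa}\le G\le D^{m/2+\kappa}$ and $\max_iD_i\le D^{1+\kappa}$.

Write $A\lesssim A'$ for $A\ll D^{O(\kappa)}A'$. From $\prod_iD_i=\prod_IG_I^{\#I}$ we get $\prod_{\#I\ge3}G_I\lesssim1$. Label the indices so that $G_{12}$ is the largest $G_I$ with $\#I=2$. The sum $\xi_1+\xi_2$ is nonzero and $O(\delta)$-small, and it is annihilated by $(\fd_1\fd_2/\fg_{12}^2)^r$. So $D\ll D_1D_2/G_{12}^2$, which gives $G_{12}\lesssim D^{1/2}$. Since $D_2\gg D$, some $l\ge3$ has $G_{2l}\gtrsim D^{1/(2m)}$.

Choose all the ideals except $\fg_{2l}$, in $O(G/G_{2l})$ ways, and then $\xi_1$, in $\lesssim1$ ways. This fixes the $\fg_{12}$-component of $\xi_2$. Two candidates for $\xi_2$, with possibly different $\fg_{2l}$, now differ by a fraction whose denominator has norm $\ll(D_2G_{2l}/G_{12})^r\lesssim1/\delta$. By Lemma~\ref{lem:space} there are $\lesssim1$ candidates, and each determines $\fg_{2l}$. The other entries have $\lesssim1$ choices each. Thus $Z\lesssim\delta^mD^{m/2-1/(2m)}$, which suffices if $\kappa$ is small.
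\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Replace the indicator of the $r$-free integers by
\[
\sum_{\substack{N\fa\le h^2\\ a\in\fa^r}}\mu(\fa)=\sum_{\xi\in K/\OO^*}c_r(\xi)\,e(\langle a,\xi\rangle).
\]
The ideal $\fa^r$ has $O(X^d/N\fa^r)$ nonzero elements of size $O(X)$. So the replacement changes the weighted count by $O(h^{-1}+h^3X^{-d})=o(1)$ in mean absolute value. The coefficient $c_r(\xi)$ vanishes unless $\xi\in\Gamma_{\fd^r}$ and $N\fd\le h^2$, where $\fd=\fd(\xi)$. In that case
\[
c_r(\xi)=\sum_{\substack{N\fa\le h^2\\\fd\mid\fa}}\frac{\mu(\fa)}{N\fa^r}=\frac{\mu(\fd)}{N\fd^r}\Big(\prod_{\fp\nmid\fd}(1-N\fp^{-r})+O\Big(\frac{N\fd}{h^2}\Big)\Big).
\]
These are truncations of the coefficients in the correlation formulas of \cite{Ha,CV}. By Poisson summation, it remains to study
\[
T=\sum_{0\ne\xi\in K}b(\xi)\,e(\langle x,\xi\rangle),\qquad b(\xi)=h\,c_r(\xi)\widehat F(H\xi).
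\]

Put $v=v(H)=\sum_{\xi\neq0}|b(\xi)|^2$. Lemma~\ref{lem:space} and the decay of $\widehat F$ show that the frequencies with a given $\fd$ contribute $O(\min(1,h/N\fd^r))$ to $v$. Hence $v\ll h^{1/r}$ and $b(\xi)\ll1$.

For the lower bound, choose $c_0>0$ with $|\widehat F(\xi)|\gg1$ for $|\xi|\le c_0$. Let $C$ be a large constant, and let $\fd$ be squarefree with $Ch^{1/r}\le N\fd\le2Ch^{1/r}$. By Minkowski's theorem, $\fd^{-r}\OO^*$ contains a point with $0<|\xi|\le c_0/H$, and then $|b(\xi)|\gg1$. Each such point arises from $O(1)$ ideals $\fd$, because $\fd(\xi)\mid\fd$ and $N\fd(\xi)\gg h^{1/r}$. Thus $v\asymp h^{1/r}$.

Fix $k$, and put $\delta=h^{-1+\eta}$ with $\eta>0$ small. The frequencies with $|\xi|^d>\delta$ contribute $O(h^{-A})$ to $T$ for every $A$, and we discard them. If a sum $\xi$ of $k$ remaining frequencies is nonzero, then $|\xi|\ge h^{-O(1)}$, so $\E\,e(\langle x,\xi\rangle)\ll h^{O(1)}/X$. Since $h=X^{o(1)}$, only relations contribute to $\E\,T^k$, up to an error $o(1)$. Lemmata~\ref{lem:pair} and~\ref{lem:free}, together with $\sum|b(\xi)|^4\ll v$, give
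\[
\E\,T^k=\mu_kv^{k/2}+O\Big(v^{k/2-1}+\sum_{m=3}^kv^{(k-m)/2}h^{m\eta}D^{m/2-\kappa(m,r)/2}\Big)+o(1).
\]
Here $D\ll v\asymp h^{1/r}$, so the error is $o(v^{k/2})$ when $\eta$ is small enough. The method of moments completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} M.~Avdeeva. Variance of $\mathcal B$-free integers in short intervals. arXiv:1512.00149.

\bibitem{BK} T.~F. Bloom and V.~Kuperberg. Odd moments and adding fractions. arXiv:2312.09021.

\bibitem{BrK} R.~de la Bret\`eche and V.~Kuperberg. Lower bounds on weighted moments of primes in short intervals in number fields. arXiv:2305.02662.

\bibitem{CV} F.~Cellarosi and I.~Vinogradov. Ergodic properties of $k$-free integers in number fields. \emph{J. Mod. Dyn.}, 7:461--488, 2013.

\bibitem{Ga} P.~X. Gallagher. On the distribution of primes in short intervals. \emph{Mathematika}, 23:4--9, 1976.

\bibitem{GMR} O.~Gorodetsky, A.~P. Mangerel, and B.~Rodgers. Squarefrees are Gaussian in short intervals. \emph{J. Reine Angew. Math.}, 795:1--44, 2023.

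\bibitem{GS} R.~Gross and J.~H. Smith. A generalization of a conjecture of Hardy and Littlewood to algebraic number fields. \emph{Rocky Mountain J. Math.}, 30:195--215, 2000.

\bibitem{Ha} R.~R. Hall. The distribution of squarefree numbers. \emph{J. Reine Angew. Math.}, 394:107--117, 1989.

\bibitem{Ku} V.~Kuperberg. Sums of singular series along arithmetic progressions and with smooth weights. arXiv:2301.06095.

\bibitem{KRR} V.~Kuperberg, B.~Rodgers, and E.~Roditty-Gershon. Sums of singular series and primes in short intervals in algebraic number fields. \emph{Ramanujan J.}, 58:291--317, 2022.

\bibitem{MS} H.~L. Montgomery and K.~Soundararajan. Primes in short intervals. \emph{Comm. Math. Phys.}, 252:589--617, 2004.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan. On the distribution of reduced residues. \emph{Ann. of Math. (2)}, 123:311--333, 1986.

\bibitem{TZ} M.-T. Tsai and A.~Zaharescu. On the distribution of algebraic primes in small regions. \emph{Manuscripta Math.}, 145:111--123, 2014.

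\end{thebibliography}
\end{document}
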